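# Vertex-primitive s-arc-transitive digraphs have bounded s

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giudici and Xia asked whether there is an upper bound on $s$ for finite vertex-primitive $s$-arc-transitive digraphs other than directed cycles. We show that there is. The main step is the bound $s\le2$ for unitary and orthogonal groups, the last infinite families for which the problem was open.

## 1. Introduction

A *digraph* is a finite set with a nonempty, irreflexive, antisymmetric relation $\to$. An *$s$-arc* is a sequence $v_0\to\dots\to v_s$. A digraph is *$(G,s)$-arc-transitive* if the group $G$ of automorphisms is transitive on $s$-arcs.

Praeger [P] showed that $s$ is unbounded in general. Vertex-primitive examples with $s=2$ were first found in [GLX1]. Giudici and Xia [GX, Question 1.1] asked:

> Is there an upper bound on $s$ for vertex-primitive $s$-arc-transitive digraphs that are not directed cycles?

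They reduced the question to almost simple groups. The conjectured bound $s\le2$ has since been proved for the following socles:

- linear groups [GLX2] and symplectic groups [CGP2];
- alternating groups [PWY, C+];
- exceptional groups of Lie type [CGP1, YC, CY], completed in July 2026;
- sporadic groups other than $\mathrm{Co}_1,\mathrm{Fi}_{24}',\mathbb B,\mathbb M$ [YFX].

To my knowledge no bound was known for unitary or orthogonal groups, so the question remained open.

**Theorem A.** *Let $G$ be almost simple with socle $\mathrm{PSU}_n(q)$, $n\ge3$, or $\mathrm P\Omega_n^\varepsilon(q)$, $n\ge7$. Every $G$-vertex-primitive $(G,s)$-arc-transitive digraph has $s\le2$.*

**Theorem B.** *Let $\Gamma$ be a vertex-primitive $s$-arc-transitive digraph that is not a directed cycle. Then $s\le20$. Moreover $s\le2$, unless $\Gamma$ is a direct power of a digraph admitting a vertex-primitive $s$-arc-transitive group with socle $\mathrm{Co}_1$, $\mathrm{Fi}_{24}'$, $\mathbb B$ or $\mathbb M$.*

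Theorem B answers the question. I do not prove the sharp bound $s\le2$ for these four sporadic groups.

Part of the method resembles a device of Fawcett, Giudici, Li, Praeger, Royle and Verret [F+, Lemma 2.1 and §5]. If the stabilisers of an incoming and an outgoing arc are conjugate in the vertex stabiliser, then the element shifting one arc to the other can be chosen to normalise an arc stabiliser. They control this normaliser through the natural module and Schur's lemma. We apply a similar argument to subspaces, subalgebras and subgroups attached to an arc. Under 2-arc-transitivity it becomes an obstruction (Lemma 1), extending [GLX2, Lemma 2.14]. We combine it with divisibility arguments of the kind used in [GLX2, YC].

## 2. Set-up

In §§2–8, $G$ is as in Theorem A, with socle $L$ and $q=p^f$. We suppose that $\Gamma$ is $G$-vertex-primitive and $(G,3)$-arc-transitive, and derive a contradiction.

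Let $V$ be the natural module and $\Omega=\mathrm{SU}(V)$ or $\Omega(V)$. For $X\le L$, let $\hat X$ be its preimage in $\Omega$ and $X^\infty$ the last term of its derived series. Write $a_r$ for the $r$-part of an integer $a$. The types, structures and orders of geometric subgroups are taken from [KL, Chapter 4].

By [GX, Lemma 2.2 and Corollary 2.11], $L$ is transitive on 2-arcs. Fix $u\to v\to w$ and $g\in L$ with $(u,v)^g=(v,w)$. Put $H=L_v$, $A=L_{uv}$ and $B=L_{vw}$. Since $\Gamma$ is connected,

$$G_v=G_{uv}G_{vw}=HG_{uv}=HG_{vw},\qquad H=AB,\qquad B=A^g,\qquad L=\langle H,g\rangle. \tag{1}$$

Let $k=|H:A|$ be the valency. Counting the 2-arcs and 3-arcs starting at $v$ gives

$$k^2\text{ divides }|H|,\qquad k^3\text{ divides }|G_v|. \tag{2}$$

Every prime dividing $|H|$ divides $|A|$. If $N\trianglelefteq H$, then $|N:A\cap N|$ and $|N:B\cap N|$ divide $k$.

We may interchange $A$ and $B$ by reversing all arcs. We may replace $g$ by any element of $HgH$, changing $u$ and $w$ accordingly. We may also *twist* the action of $L$ by an automorphism of $L$.

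**Lemma 1.** *Let $L$ act on a set, and let $x$ be a point fixed by $A$. If $x^g\in x^H$, then $L$ fixes $x$.*

*Proof.* Choose $h\in H$ with $x^{gh}=x$. Then $x$ is fixed by $A$ and $B^h$, hence by $AB^h=H$. So $g$ fixes $x$ too, and $L=\langle H,g\rangle$. ∎

In particular, if $H^\infty\ne1$, then neither $A$ nor $B$ contains $H^\infty$. Otherwise $A^\infty=B^\infty=H^\infty$ would be normalised by $g$.

**Estimates.** For a prime $r$ we have $(t!)_r\le r^{(t-1)/(r-1)}$. Let $Q=p^e$. Then $Q\ge pe_p$. If an odd prime $r$ divides $Q^i\pm1$, then $(Q^i\pm1)_r\ge re_r$. If $Q$ is odd, then $(Q^2-1)_2\ge8e_2$. Hence a simple classical group $S$ over $\mathbb F_Q$ satisfies

$$|S|_r\ge re_r\ \text{ for each prime } r \text{ dividing } |S|,\qquad |S|_2\ge4e_2\ \text{ if $Q$ is odd}. \tag{3}$$

A *ppd* is a primitive prime divisor, as given by Zsigmondy's theorem.

**Quoted results.** Call a subgroup of a simple group $S$ *full* if its order is divisible by every prime dividing $|S|$.

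**(Q1)** [YFX, Theorem 1.1] $\Gamma$ has at least $30\,758\,154\,560$ vertices. So $L$ is not $\mathrm{PSU}_3(q)$ with $q\le8$, $\mathrm{PSU}_4(2)$, $\mathrm{PSU}_4(3)$, $\mathrm{PSU}_6(2)$ or $\Omega_8^+(2)$. If $L=\mathrm P\Omega_8^+(3)$, then $|H|\le161$.

**(Q2)** [GLX2, Corollary 3.4] $G_v$ is not almost simple. If $H$ is almost simple, then so is $A$, and $(\operatorname{soc}H,\operatorname{soc}A)$ is $(A_6,A_5)$, $(M_{12},M_{11})$, $(\mathrm{Sp}_4(2^e),\mathrm{Sp}_2(4^e))$ or $(\mathrm P\Omega_8^+(Q),\Omega_7(Q))$.

**(Q3)** [GLX2, Lemmas 2.3 and 2.5] If a transitive group $A_t$ or $S_t$ is a product of two subgroups, then one of them is transitive. If $t\ge7$ and they have the same nonabelian composition factors, then both contain $A_t$.

**(Q4)** [LPS, Corollary 5], tabulated in [BC]. If a simple classical group $S$ has a full maximal subgroup $M$, then either $S$ is in the table in §5, or $(S,\text{type of }M)$ is one of the following, with $j$ even:

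- $(\mathrm{Sp}_{2j}(Q),\mathrm O_{2j}^-(Q))$ with $Q$ even;
- $(\Omega_{2j+1}(Q),\mathrm O_{2j}^-(Q))$ with $Q$ odd;
- $(\mathrm P\Omega_{2j}^+(Q),\Omega_{2j-1}(Q))$ with $j\ge4$.

These pairs are listed up to isomorphism.

**(Q5)** [BP, Theorem 1.1] Let $XY$ be a factorisation of an almost simple group with socle $S$, where $X\cap S$ and $Y\cap S$ are proper and full. Then $S$ is $A_6$, $M_{12}$, $\mathrm{Sp}_4(2^e)$ or $\mathrm P\Omega_8^+(Q)$. In the last case, if $Q>2$, both intersections are isomorphic to $\Omega_7(Q)$.

**(Q6)** (Dickson's subgroup list.) Let $M<S=\mathrm{PSL}_2(Q)$ with $Q\ge4$. Then some odd prime divides $|S|$ but not $|M|$, unless $Q$ is a Mersenne prime and $M$ lies in a Borel subgroup, or $Q=9$ and $M\cong A_5$.

We also use the following observation.

**(O)** A group of projective similarities containing $\mathrm P\Omega_8^+(Q)$ is not a product of two subgroups that each fix a nonsingular 1-space. Otherwise the first factor would be transitive on the orbit of the second 1-space. But some members of that orbit are perpendicular to the first 1-space and some are not.

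If $G$ contains no triality automorphism, we may assume that $G$ acts semilinearly on $V$. By Aschbacher's theorem [KL, Theorem 1.2.1], $G_v$ then lies in one of the classes $\mathcal C_1,\dots,\mathcal C_7,\mathcal S$. These are treated in §§3–7, and triality in §8.

## 3. Subspace stabilisers

Suppose that the vertices $x$ correspond to subspaces $U_x$.

**Totally singular subspaces.** The group $\hat H$ induces at least $\mathrm{SL}(U_v)$. The subspace $U_u\cap U_v$ and its $g$-image $U_v\cap U_w$ are therefore $H$-conjugate. By Lemma 1 they are zero.

The subspaces $U_v\cap U_u^\perp$ and $U_v\cap U_w^\perp$ have equal dimension and are fixed by $A$ and $B$ respectively. As in Lemma 1 they are $H$-invariant, so both are $0$ or both are $U_v$.

In the first case $U_u$ and $U_w$ are both opposite to $U_v$, so $u\in w^H$. In the second case $U_u\oplus U_v$ is totally singular, so an element of $\Omega$ interchanges the two summands. Both conclusions contradict antisymmetry.

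**Nondegenerate subspaces.** First let $\dim U_v>n/2$, so that $X=U_u\cap U_v\ne0$. By Witt's theorem, $X$ and $X^g$ are conjugate under the isometry group of $U_v$.

The group $\hat H$ induces that whole group, except possibly when $V$ is orthogonal and $U_v$ is a hyperplane. In that case $X$ is a hyperplane of $U_v$, and $\Omega(U_v)$ and $\mathrm O(U_v)$ have the same orbits on hyperplanes. So $X^g\in X^H$, contrary to Lemma 1.

The remaining type is $\mathrm O_m^+(q)\perp\mathrm O_m^-(q)$ with $m\ge4$. Take $x\in\hat A$ whose order is a ppd of $q^m-1$, or $7$ if $(q,m)=(2,6)$. Then $[V,x]$ is the minus-type summand (the plus-type summand in the exceptional case), for both $u$ and $v$. So $u=v$, a contradiction.

## 4. Almost simple and local stabilisers

### 4.1 Almost simple stabilisers

By (Q2), $G_v\notin\mathcal S$, and $H$ is not the stabiliser $\mathrm{Sp}_{n-2}(q)$ of a nonsingular 1-space in characteristic 2.

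Let $H$ be a subfield subgroup of type $\mathrm{GU}_n(q_0)\neq\mathrm{GU}_3(2)$ in a unitary group, or of type $\mathrm O_n^{\varepsilon}(q_0)$ in an orthogonal group. By (Q2), $\operatorname{soc}H=\mathrm P\Omega_8^+(q_0)$ and $\operatorname{soc}A\cong\Omega_7(q_0)$. After twisting by a triality automorphism if necessary, $\operatorname{soc}A$ fixes a unique nonsingular 1-space [K]. So does its conjugate $\operatorname{soc}B$. Both 1-spaces are defined over $\mathbb F_{q_0}$, and this contradicts (O).

### 4.2 Normal Sylow subgroups

Suppose that $H$ has a normal Sylow $\ell$-subgroup $P\ne1$ that is homocyclic of rank at most 2, and that $\ell\nmid|G:L|$. By (2), $|P:A\cap P|\le|P|^{1/3}$, so $A$ contains all elements of order $\ell$ in $P$. So does $B$, contrary to Lemma 1.

This excludes type $\mathrm{GU}_1(q^n)$, on taking $\ell$ to be a ppd of $p^{2nf}-1$.

### 4.3 Class $\mathcal C_6$ and the subfield type $\mathrm{GU}_3(2)$

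Here $H$ has a self-centralising elementary abelian normal subgroup $E$ of order $r^{2m}$.

**Case $m=1$.** Then $H/E$ is $\mathrm{SL}_2(r)$, or $Q_8$ with $r=3$. By (2), $k_r\le r$, so $A\cap E\ne1$. If $A$ fixed a line of $E$, then $r+1$ would divide $k$, whereas $(r+1)^2\nmid|H|$. So $A$ is irreducible on $E$, and $E=\operatorname{soc}A$. Likewise $E=\operatorname{soc}B$, contrary to Lemma 1.

**Case $m\ge2$.** Then $H$ has an almost simple quotient with socle $S=\mathrm{PSp}_{2m}(r)'$ or $\Omega_{2m}^+(2)$, and $|G_v|$ divides $4(r-1)r^{2m}|S|$. We claim that the image of $A$ or $B$ contains $S$.

If $S=A_6$, this holds because $k$ is a power of 2. Otherwise $|G_v|_\ell<|S|_\ell^3$ for every prime $\ell$ dividing $|S|$, so both images meet $S$ in full subgroups. Then (Q5) gives the claim unless $S=\Omega_8^+(2)$. In that case $5\nmid k$, while every proper full subgroup has index divisible by 5 (see the table in §5). This proves the claim.

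As $A\cong B$, both images contain $S$, so both groups are irreducible on $E$. Neither contains $H^\infty$, so $A\cap E=B\cap E=1$. Thus $k$ is a power of $r$ and $k\ge r^{2m}$.

Since $|B:A\cap B|=k$, the group $S$ has a subgroup of $r$-power index at least $r^{2m}/2$. By Guralnick's classification [Gu], the only proper subgroups of prime-power index in these groups have index 8 in $\Omega_6^+(2)$ or index 27 in $\mathrm{PSp}_4(3)$. Both indices are too small.

## 5. Components permuted transitively

Let $R$ be $\mathrm{GL}_m(Q)$, $\mathrm{GU}_m(Q)$, $\mathrm{Sp}_m(Q)$ or $\mathrm O_m^\varepsilon(Q)$, where $Q=p^e$, and $Q$ is odd if $R$ is orthogonal of odd dimension. Suppose that $R$ has exactly one nonabelian composition factor $S$, counted with multiplicity. Put $\delta=1$ if $m=2$ and $Q$ is odd, and $\delta=2$ otherwise.

**Proposition 2.** *The following cannot both hold.*

*(a) $G_v$ has a normal subgroup $N\le H$ that is a central product of $t\ge1$ quasisimple groups with central quotient $S$, and $G_v$ induces on these factors a transitive group containing $A_t$.*

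*(b) $|G_v|$ divides $\delta e\,|R|^t\,t!$.*

*Proof.* Put $c=|R|/|S|$. Then $c=(Q\mp1)(m,Q\mp1)$ in the linear and unitary cases, and $c$ divides 8 otherwise. We first show that each maximal subgroup $M$ of $S$ admits a prime $r$ with

$$|S:M|_r^3\ \ge\ r\,(\delta ec)_r\,|S|_r. \tag{4}$$

Suppose that $M$ is not full, and take $r$ dividing $|S|$ but not $|M|$. Unless $m=r=2$, the order formulae and (3) give $c_r\le|S|_r$ and $r(\delta e)_r\le|S|_r$. If $m=r=2$ and $Q$ is odd, then $c_2\le2|S|_2$ and $2e_2\le|S|_2/2$. If $m=r=2$ and $Q$ is even, then $c$ is odd and $4e\le Q^2=|S|_2^2$. In each case (4) follows.

Now let $M$ be full. For the individual groups in (Q4), inequality (4) is read from this table.

| $S$ | full maximal $M$ | $r$ | least $\lvert S:M\rvert_r$ | $\lvert S\rvert_r$ | bound on $(\delta ec)_r$ |
|---|---|---|---|---|---|
| $A_6$ | $A_5$ | 3 | 3 | 9 | 1 |
| $A_8$ | $A_7$ | 2 | 8 | 64 | 4 |
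| $L_6(2)$ | $P_1,P_5$ | 7 | 7 | 49 | 1 |
| $U_3(3)$ | $L_2(7)$ | 3 | 9 | 27 | 1 |
| $U_3(5)$ | $A_7$ | 5 | 25 | 125 | 1 |
| $U_4(2)$ | $2^4{:}A_5,\ S_6$ | 3 | 9 | 81 | 3 |
| $U_4(3)$ | $L_3(4),\ A_7$ | 3 | 81 | 729 | 1 |
| $U_5(2)$ | $L_2(11)$ | 3 | 81 | 243 | 3 |
| $U_6(2)$ | $M_{22}$ | 3 | 81 | 729 | 9 |
| $\mathrm{PSp}_4(7)$ | $A_7,\ L_2(49).2$ | 7 | 49 | $7^4$ | 1 |
| $\mathrm{Sp}_6(2)$ | $S_8$ | 3 | 9 | 81 | 1 |
| $\Omega_8^+(2)$ | $\mathrm{Sp}_6(2),\ 2^6{:}A_8,\ A_9$ | 5 | 5 | 25 | 1 |

For the other members of the three infinite families, $c$ is a power of 2. If $j\ge4$, let $r$ be a ppd of $Q^j-1$, or $7$ if $(Q,j)=(2,6)$. If $j=2$, let $r=3$ for even $Q$ and $r=p$ for odd $Q$. Then $r$ is odd, and $y=|S:M|_r$ satisfies $|S|_r=y^2$ and $y\ge re_r$. This proves (4).

By (1) and (Q3), we may assume that $G_{vw}$ is transitive on the factors of $N$. Let $J$ be the image of $B\cap N$ in $S^t$. If the projections of $J$ are proper, then $|S:M|^t$ divides $k$ for some maximal subgroup $M$. Then (4) gives

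$$k_r^3\ge r^t(\delta e)_r|R|_r^t>|G_v|_r,$$

contrary to (2). So $J$ is subdirect.

Choose an odd prime $\ell$ dividing $|S|$ but not $c$. For odd $p$ take $\ell=p$. For $p=2$ take a divisor of $Q+1$ in the linear case, a divisor of $Q-1$ (or 5 if $Q=2$) in the unitary case, and any odd prime divisor of $|S|$ otherwise.

If $J\ne S^t$, then $t\ge2$ and, by transitivity, $J$ is a product of at most $t/2$ diagonal subgroups. So $k_\ell\ge|S|_\ell^{t/2}$. Then (2) gives $|S|_\ell^{t/2}\le e_\ell(t!)_\ell$, contrary to (3). Hence $N\le B$.

Now $N_1=N^{g^{-1}}$ is normal in $G_{uv}$, which is transitive on its factors. So $N_1\cap N$ either equals $N_1$ or is central in $N_1$. In the second case $|S|^t$ divides $|G_v:N|$, whose $\ell$-part is at most $e_\ell(t!)_\ell<|S|_\ell^t$. So $N_1=N$, contrary to Lemma 1. ∎

By [KL, §§4.2, 4.3, 4.5, 4.7], condition (b) holds for the following types:

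- $R\wr S_t$ in $\mathcal C_2$ and $\mathcal C_7$;
- $\mathrm{GL}_{n/2}(q^2).2$, $\mathrm{GL}_{n/2}(q).2$ and $\mathrm O_{n/2}(q)^2$ in $\mathcal C_2$;
- all types in $\mathcal C_3$;
- $\mathrm{Sp}_n(q)$ and $\mathrm O_n^\varepsilon(q)$ in class $\mathcal C_5$ of a unitary group.

When $R$ has exactly one nonabelian composition factor, (a) also holds, with two possible exceptions. The group $G_v$ need not interchange the two factors in type $\mathrm O_{n/2}(q)^2$, or in class $\mathcal C_7$ with $t=2$ and $m\equiv2\pmod4$. These exceptions are treated in §6.2.

## 6. Tensor products and pairs of normal components

In class $\mathcal C_4$, write $V=V_1\otimes V_2$ with dimensions $n_1\le n_2$. If $n_1=n_2$, the factors are orthogonal of opposite types, and we let $V_2$ have minus type. The algebra $\mathcal A=\mathrm{End}(V_1)\otimes1$ is invariant under $H$ but not under $L$. By Lemma 1, $\mathcal A^g\ne\mathcal A$.

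### 6.1 $V_2$ is orthogonal of minus type, or symplectic of dimension 4

Let $\ell$ be a ppd of $q^{n_2}-1$. The Sylow $\ell$-subgroups of $\hat H$ are cyclic and lie in $1\otimes\mathrm{GL}(V_2)$. Their nontrivial elements are irreducible on $V_2$. Changing $w$, we may assume that $\hat A\cap\hat B$ contains a subgroup $P$ of order $\ell$.

Let $X$ be generated by the $\ell$-elements of $\hat A$. By Schur's lemma, the centralisers of $X$ and $X^g$ in $\mathrm{End}(V)$ are $\mathrm{End}(V_1)\otimes F$ and $\mathrm{End}(V_1)\otimes F'$, where $F$ and $F'$ are subfields of the field $\mathrm{End}_P(V_2)$. The two centralisers have equal dimension, so $F=F'$.

By Lemma 1, the algebra $\mathrm{End}(V_1)\otimes F$ is $L$-invariant. It is then centralised by the normal closure of $P$, which is $\Omega$. This contradicts the absolute irreducibility of $\Omega$.

### 6.2 The other cases, except $\mathrm O_3\otimes\mathrm O_4^+$

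We treat these together with the two exceptions from §5. Let $S\trianglelefteq G_v$ be the simple classical group of $V_2$ or, in those two exceptions, either of the two factors. The soluble case $\mathrm{GU}_2(2)\otimes\mathrm{GU}_3(2)$ is excluded by (Q1).

Let $m$ be the dimension of $S$, and put $d=(m,q+1)$. Then $|G_v|$ divides $D|S|^2$, where $D$ is as follows.

| $S$ | $D$ |
|---|---|
| unitary, $n_1<n_2=m$ | $2fd$ |
| unitary, equal factors, $m\ge6$ | $2fd^2$ |
| symplectic, $m\ge6$ | $4f$ |
| orthogonal, $q$ odd, $m\ge5$ odd | $16f$ |
| orthogonal, $q$ odd, $m\ge6$ even | $64f$ |

The order formulae and (3) give $D_r<|S|_r$ for each prime $r$ dividing $|S|$. In the last two rows, use $|S|_2\ge64f_2$ and $|S|_2\ge128f_2$ respectively. By (2), $A\cap S$ and $B\cap S$ are full.

Apply (Q5) to $H/C_H(S)$. If the image of $A$ contains $S$, then $A\cap S\trianglelefteq S$, so $S\le A$; the same holds for $B$. Hence either $A$ or $B$ contains $S$, or else $S=\mathrm P\Omega_8^+(q)$, $n_1<8$ and $A\cap S\cong B\cap S\cong\Omega_7(q)$.

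**Unequal factors, with $S\le A$, say.** The group $H/S$ has no subgroup isomorphic to $S$. So $S^g=S$, contrary to Lemma 1.

**Equal factors $S_1,S_2$.** Neither $A$ nor $B$ contains $H^\infty=S_1\times S_2$. So we may assume $S_1\le A$ and $S_2\le B$, and then $S_1^g=S_2$. By maximality $N_G(S_1)=N_G(S_2)=G_v$. Thus $g$ normalises $G_v$, which is impossible.

**The case $\Omega_7(q)$.** By (O), we may assume that $X=A\cap S$ acts on $V_2$ by the spin representation. Its centraliser algebra on $V$ is $\mathcal A$. If $X^g=B\cap S$, then $\mathcal A^g=\mathcal A$, which is false.

So the simple normal subgroups $X^g$ and $B\cap S$ of $B$ commute. Hence $X^g$ projects trivially to $S$, and its composition factors on $V$ have dimension at most $n_1<8$. Those of $X$ have dimension 8, a contradiction.

### 6.3 Type $\mathrm O_3(q)\otimes\mathrm O_4^+(q)$

If $q=3$, then $\mathrm O(V_1)$ preserves an orthogonal frame and $G_v$ is not maximal. So $q\ge5$ is odd. We have $H^\infty=S_0\times S_1\times S_2$, where each $S_i\cong S=\mathrm{PSL}_2(q)$ and $S_0$ acts on $V_1$. Also $|G_v|$ divides $16f|S|^3$.

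The group $H$ normalises $S_1$, by determinants. The group $G_v$ does not, since $N_L(S_1)$ involves $\mathrm{PSp}_6(q)$. By (1), both $G_{uv}$ and $G_{vw}$ interchange $S_1$ and $S_2$.

So the two projections of $Y=A\cap S_1S_2$ are isomorphic, say to $P$. By (2), $|S:P|^6$ divides $16f|S|^3$. By (Q6), either $P=S$, or $q=9$ and $P=A_5$. A diagonal $A_5$ has index $6|S|$, which (2) excludes. Hence $Y=P\times P$, or $Y$ is a diagonal copy of $S$.

Suppose that $Y=P\times P$. Then $Y$ is generated by unipotent elements with quadratic minimal polynomial on $V$. All such elements of $H^\infty$ lie in $S_1\cup S_2$, so $Y^g\le S_1S_2$. As $Y$ is absolutely irreducible on $V_2$, this gives $\mathcal A^g=\mathcal A$, which is false.

Thus $Y$ is diagonal, and likewise so is $Y'=B\cap S_1S_2$. Let $j$ be the index in $S_0$ of the projection of $A\cap H^\infty$. Then $j|S|$ divides $k$, so $j^3$ divides $16f$, and hence $j=1$.

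Diagonal subgroups are self-normalising in $S_1S_2$. So $A^\infty=S_0\times Y$, and likewise $B^\infty=S_0\times Y'$. Elements of order $p$ have Jordan form $J_3^4$ in $S_0$ and $J_3^3J_1^3$ in $Y'$. Therefore $S_0^g=S_0$, contrary to Lemma 1.

## 7. Small blocks

There remain the types $\mathrm O_4^+(Q)$ in $\mathcal C_3$ and $\mathcal C_5$, and the $\mathcal C_2$-types $R\wr S_t$ in which $R$ is soluble or $R=\mathrm O_4^+(q)$.

The types with $R=\mathrm{GU}_2(2)$, $\mathrm O_3(3)$ or $\mathrm O_4^+(2)$ are not maximal, because each block has a canonical finer decomposition. The types with $R=\mathrm O_2^+(2)$ or $\mathrm O_2^+(3)$ are not maximal either. They preserve a subspace, or a pair of subspaces, spanned by nonsingular vectors of the blocks.

In the $\mathcal C_2$-types, a vertex is an orthogonal decomposition of $V$ into $t$ isometric blocks of dimension $m$. Let $V_1,\dots,V_t$ be the blocks of $v$.

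**Lemma 3.** *(a) Adjacent vertices have no common block.*

*(b) $\hat B$ contains no subgroup $Y$, generated by elements of order greater than 2, such that $[V,Y]=V_i$ and $V_i$ has no proper nonzero nondegenerate $Y$-submodule.*

*Proof.* (a) The group $H$ is transitive on the sets of blocks of any given size. Apply Lemma 1 to the sum of the common blocks of $u$ and $v$.

(b) If $x\in\hat B$ moves a block of $w$, then $\dim[V,x]\ge m$, with equality only if $x^2=1$. So $Y$ fixes every block $W_j$ of $w$. Then $V_i$ is the orthogonal sum of the subspaces $[W_j,Y]$. Hence $V_i$ equals some $W_j$, contrary to (a). ∎

Part (b) applies to the two factors $\mathrm{SL}_2(q)$ of $\Omega_4^+(q)$, and to their subgroups $Q_8$ when $q=3$, because their proper submodules are totally singular. It also applies to $Q_8<\mathrm{SU}_2(3)$ and $3^{1+2}<\mathrm{SU}_3(2)$.

### 7.1 Type $\mathrm O_4^+(Q)\wr S_t$ with $Q=p^e\ge4$

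We include the $\mathcal C_3$- and $\mathcal C_5$-types as the case $t=1$; there $Q\geq 4$ by (Q1). Put $S=\mathrm{PSL}_2(Q)$. The group $H$ has a normal subgroup $N$ with $2t$ quasisimple factors, each with central quotient $S$. Also

$$|G_v|\text{ divides }\gamma e\,(8|S|^2)^t\,t!,$$

where $\gamma=2$ in the unitary case, $\gamma=3$ if $t=2$ and $G$ contains a triality automorphism, and $\gamma=1$ otherwise.

*The group $B$ contains no factor of $N$.* For $t\ge2$ this is Lemma 3(b). Let $t=1$, write $N=S_1\times S_2$, and suppose that $S_1\le B$. Over the algebraic closure, $S_1$ has only 2-dimensional composition factors on $V$, whereas a diagonal subgroup has one of dimension 1 or 4. So $S_1^{g^{-1}}$ is $S_1$ or $S_2$. By Schur's lemma $N=S_iC_L(S_i)^\infty$ for each $i$. Hence $N^g=N$, contrary to Lemma 1.

We may assume that $B$ is transitive on the blocks. The $2t$ factors then fall into two sets of size $t$, on each of which the projections of $B\cap N$ are isomorphic.

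A set with proper projections $M$ contributes $|S:M|^t$ to $k$. The factors with surjective projections are linked in diagonal subgroups of length at least 2, since $B$ contains no factor. So each such factor contributes at least $|S|_r^{1/2}$ to $k_r$, for every prime $r$.

By (Q6), one of the following holds:

- $k_r\ge|S|_r^t$ for some odd prime $r$ dividing $|S|$ (take $r=3$ for the exception $A_5<A_6$);
- $Q$ is a Mersenne prime and $k_2\ge(Q+1)^{3t/2}$.

By (2), the first gives $|S|_r^t\le(\gamma e\,t!)_r$, contrary to (3). The second gives $(Q+1)^{5t/2}\le16^t$, which is false as $Q\ge7$.

### 7.2 $R=\mathrm{GU}_2(3)$, $\mathrm{GU}_3(2)$ or $\mathrm O_4^+(3)$

Here $\hat H$ has a normal subgroup $N$ that is a central product of groups $E_i{:}C$. There are $t$, $t$ and $2t$ such factors respectively. We have $(E_i,C)=(3^{1+2},Q_8)$ for $\mathrm{GU}_3(2)$, and $(E_i,C)=(Q_8,C_3)$ otherwise. We may assume that $B$ is transitive on the blocks.

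Let $P$ be a Sylow $p$-subgroup of $\hat B\cap N$, and put $\bar E_i=E_i/Z(E_i)$. Call $i$ *good* if $\bar E_i$ is an irreducible $P$-module isomorphic to no other $\bar E_j$, and *bad* otherwise. By the Frattini argument, the good indices form a union of $B$-orbits.

Let $i$ be good. Then $\hat B\cap\prod_jE_j$ projects trivially to $\bar E_i$. Otherwise its image in $\prod_j\bar E_j$ would contain $\bar E_i$, by Maschke's theorem. This would give $E_i=[E_i,P]\le\hat B$, contrary to Lemma 3(b). So each good index contributes $|\bar E_i|$ to $k$.

At a bad index, either $P$ induces a group of order at most $|C|^{1/2}$, or $P$ has the same kernel there as at another bad index. So $b$ bad indices give $k_p\ge|C|^{b/2}$. We obtain the following alternatives.

| $R$ | $\lvert G_v\rvert$ divides | all indices bad | all indices good |
|---|---|---|---|
| $\mathrm{GU}_2(3)$ | $96^t\,t!$ | $k_3\ge3^{t/2}$ | $k_2\ge4^t$ |
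| $\mathrm{GU}_3(2)$ | $2\cdot648^t\,t!$ | $k_2\ge8^{t/2}$ | $k_3\ge9^t$ |
| $\mathrm O_4^+(3)$, $t\ge3$ | $1152^t\,t!$ | $k_3\ge3^t$ | $k_2\ge16^t$ |

Each alternative contradicts (2). The type $\mathrm O_4^+(3)\wr S_2$ is excluded by (Q1).

It remains to consider $R=\mathrm O_4^+(3)$ with one good orbit and one bad orbit. An element of $B$ that fixes all blocks then fixes all $2t$ factors. The elements of $H$ that fix all blocks induce a group of order $2^{t-1}$ on the factors. So $k_2\ge4^t2^{t-1}$. Now (2) gives $9t-3\le8t-1$, which is false for $t\ge3$.

### 7.3 $R=\mathrm{GU}_1(q)$, $\mathrm O_1(p)$ or $\mathrm O_2^\pm(q)$

Here $t\ge3$, $t\ge7$ and $t\ge4$ respectively. Let $C=R$ in the first two cases, and let $C$ be the cyclic rotation subgroup in the third. Put $c=|C|$, so that $c=q+1$, $c=2$ or $c=q\mp1\ge3$. Put $T=C^t\cap\Omega$.

If $c\ge4$ is a power of 2, then $f=1$, unless $q=9$ and $c=8$.

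**Step 1. If $t\ge5$, then $A$ and $B$ do not both induce at least $A_t$ on the blocks of $v$.**

Suppose that they do. Then $A$ also induces at least $A_t$ on the blocks of $u$. So the abelian normal subgroup $K=\hat A\cap T$ fixes each block of $u$.

On $V_i$, the group $K$ has a weight $\chi_i$, or a pair of weights $\chi_i^{\pm1}$. By primitivity, these weight sets are pairwise disjoint or all equal.

If they are disjoint, each block of $u$ is the sum of its intersections with the $V_i$. By Lemma 3(a), $m=2$ and each block of $u$ meets exactly two of the $V_i$. This defines an $A$-invariant graph on $t$ points with between 1 and $t$ edges, contrary to 2-transitivity.

So the weight sets are equal. Then $K$ embeds in $C$, and $|T|/c$ divides $k$. In the three cases, (2) gives respectively

$$c^{2t-5}\mid 2f\,t!,\qquad 2^{2t-6}\mid t!,\qquad c^{2t-3}\mid 2^{t+3}f\,t!.$$

The estimates of §2 rule out each of these. Use an odd prime divisor of $c$ if there is one, and the prime 2 otherwise. This completes Step 1.

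The kernel of $H$ on the blocks is soluble and $A\cong B$. So (Q3) and Step 1 give $t\le6$. In particular $R\ne\mathrm O_1(p)$.

**Step 2. Adjacent tori meet trivially.**

Let $N_v$ be the image of $T$ in $L$, and define $N_u$ and $N_w$ similarly. The group $T$ lies in a maximal torus of the connected algebraic group $\mathrm{SL}_n$ or $\mathrm{SO}_n$. The quotient $\mathcal W=H/N_v$ is the full Weyl group, $S_t$ or $W(D_t)$.

The Weyl group controls conjugacy of subsets of a maximal torus. So $N_u\cap N_v$ and its $g$-image $N_v\cap N_w$ are $H$-conjugate. By Lemma 1, $N_u\cap N_v=1$.

Therefore $a=|A\cap N_v|$ is the order of an abelian subgroup of $\mathcal W$, and $|N_v|/a$ divides $k$.

**Step 3. The unitary case.**

With $d=(t,c)$ we have $|N_v|=c^{t-1}/d$, so (2) gives

$$c^{2t-2}\mid 2f\,t!\,(ad)^3.$$

For $t=3,4,5,6$ we have $a\le3,4,6,9$ respectively. Comparing $r$-parts leaves only $(t,q)=(3,5),(3,8),(4,3),(6,2)$. All four are excluded by (Q1).

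**Step 4. The orthogonal case reduces to $t=4$.**

Here $|G_v|$ divides $f(2c)^t\,t!$, or three times this if $t=4$ and $G$ contains a triality automorphism. If an odd prime $r$ divides $c$, then Step 2 and (2) give $c_r^{2t}\le(3f)_r(t!)_r^4$. This is false for $4\le t\le6$.

So $c$ is a power of 2, and by (2) so is $k$. A subgroup of 2-power index in $S_5$ or $S_6$ contains the alternating group. By Step 1, $t=4$.

**Step 5. The case $t=4$.**

Now $|N_v|=c^4/4$ and $k^3\le2^7fc^4$. Take $\theta\in A$ of order 3. It induces a 3-cycle on the blocks, and $M=[N_v,\theta]\cong C_c\times C_c$. Let $Z$ be the four-subgroup of $M$. Its preimage consists of the maps that negate an even number of the $V_i$ and fix the others pointwise. So the weight spaces of $\hat Z$ are exactly the $V_i$.

Suppose that $Z\le A$. By Step 2, its image in $L_u/N_u\cong W(D_4)$ is a four-group on which $\theta$ acts nontrivially. Such a group lies in one of the three normal subgroups $2^3$ of $W(D_4)$. Triality permutes these three transitively, and one of them is the kernel of the action on blocks.

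Triality preserves the class of $H$ and the definitions of $N_v$ and $Z$. So after twisting we may assume that $Z$ fixes every block of $u$. As in Step 1, the blocks of $u$ then define a loopless 2-regular multigraph on $\{V_1,\dots,V_4\}$ that is invariant under $\theta$. But the point fixed by $\theta$ must have degree divisible by 3, a contradiction.

Hence $A\cap M=1$. If $j$ is the index of the image of $A$ in $\mathcal W$, then $c^2j$ divides $k$. So $j^3\le2^7f/c^2\le8$, and this image contains $2^3{:}A_4$.

The normal subgroup $A\cap N_v$ of $A$ is centralised by $\theta$. It is therefore centralised by $2^3{:}A_4$, the normal closure of the image of $\theta$. But an element of $N_v$ fixed by all 3-cycles and all double sign changes is trivial. So $A\cap N_v=1$, and $c^4/4$ divides $k$. This gives $c^8\le2^{13}f$, which is false.

## 8. Triality

Let $L=\mathrm P\Omega_8^+(q)$ and let $G$ contain a triality automorphism. By (Q1), $q>2$. By Kleidman's classification [K] (see also [BHR, Table 8.50]), $H$ is one of the following, up to twisting.

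**(i) Type $P_2$, $\mathrm O_2^\pm(q)\wr S_4$, $\mathrm O_4^+(q)\wr S_2$, or a subfield subgroup of type $\mathrm O_8^+(q_0)$.** The arguments of §§3, 4.1 and 7 allow for triality and exclude these.

**(ii) Another almost simple group.** By (Q2), the only candidate in Kleidman's list is $\Omega_8^+(2)$ with $q=p$. Then $5\mid k$ but $|G_v|_5=25$, contrary to (2).

**(iii) Type $\mathrm O_2^-(q^2)\times\mathrm O_2^-(q^2)$.** Apply §4.2 with $\ell$ a ppd of $p^{4f}-1$.

**(iv) Type $\mathrm{GL}_3(q)\times\mathrm{GL}_1(q)$ or $\mathrm{GU}_3(q)\times\mathrm{GU}_1(q)$.** Here $H$ fixes a nondegenerate 6-space $U$. Let $\ell$ be a ppd of $q^3-1$ or $q^6-1$ respectively. Every $x\in\hat H$ of order $\ell$ has $[V,x]=U$. Taking $x\in\hat A$ gives $U^g=U$, contrary to Lemma 1.

**(v) The parabolic subgroup $P_{1,3,4}$.** Its Weyl group is generated by one reflection $\rho$. By the Bruhat decomposition, we may take $g$ to represent an element $z\in W(D_4)$ of minimal length in its double coset.

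If $z$ does not centralise $\rho$, then $A$ and $B$ both lie in the standard Borel subgroup [Ca, §2.8], contrary to $H=AB$. Otherwise $z\in C_{W(D_4)}(\rho)\cong2^4$. Then $g^2\in H$, so $u=w$, contrary to antisymmetry.

**(vi) $H=2^6{:}\mathrm{AGL}_3(2)=[2^9]{:}\mathrm{SL}_3(2)$, with $q=p$ odd.** By (2), $k$ is a power of 2 and $k\le32$. Let $E=O_2(H)$. The image of $A$ in $H/E$ contains $7{:}3$.

The module $E/\Phi(E)$ is a sum of two isomorphic absolutely irreducible 3-dimensional modules for this image. So it has exactly three irreducible submodules. One of them comes from the diagonal subgroup $2^6$. The normaliser of that subgroup has type $\mathrm O_1(p)\wr S_8$, and triality does not preserve its class.

By (1), $G_{uv}$ contains a triality automorphism. So $G_{uv}$ permutes the three submodules transitively and is irreducible on $E/\Phi(E)$. Since $k<64$, we get $E\le A$, and so $E=O_2(A)$. Likewise $E=O_2(B)$, contrary to Lemma 1.

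## 9. Proofs of the theorems

*Proof of Theorem A.* A $(G,s)$-arc-transitive vertex-transitive digraph with $s\ge3$ is $(G,3)$-arc-transitive. Groups containing a triality automorphism are excluded by §8. For the other groups, Aschbacher's classes are excluded as follows.

| Class | Sections |
|---|---|
| $\mathcal C_1$ | 3, 4.1 |
| $\mathcal C_2$ | 5, 6.2, 7 |
| $\mathcal C_3$ | 4.2, 5, 7.1 |
| $\mathcal C_4$ | 6 |
| $\mathcal C_5$ | 4.1, 4.3, 5, 7.1, and (Q1) for $\mathrm O_3(3)$ and $\mathrm O_4^+(3)$ |
| $\mathcal C_6$ | 4.3 |
| $\mathcal C_7$ | 5, 6.2 |
| $\mathcal S$ | 4.1 |

This proves Theorem A. ∎

*Proof of Theorem B.* Let $s\ge3$. By [P, Theorem 3.1] and [GX, Theorem 1.2 and Corollaries 1.4–1.6], $\Gamma$ is a direct power of a $G$-vertex-primitive $(G,s)$-arc-transitive digraph $\Sigma$ with $G$ almost simple. By Theorem A, the results listed in §1 and the classification of finite simple groups, $\operatorname{soc}G$ is $\mathrm{Co}_1$, $\mathrm{Fi}_{24}'$, $\mathbb B$ or $\mathbb M$.

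Let $k$ be the valency of $\Sigma$, so that $k^s$ divides $|G|$. We have $k\ge3$ by [GLX2, Lemma 2.13]. Also $k\ne4$, because none of these socles occurs in Wang's classification of primitive groups with a suborbit of length 4 [W].

So $k$ is divisible by 8 or by an odd prime. In $|G|$, the prime 2 has exponent at most 46 and each odd prime has exponent at most 20. Hence $s\le20$. ∎

## References

[BC] T. C. Burness, E. Covato, On the prime graph of simple groups, arXiv:1407.8128.

[BHR] J. N. Bray, D. F. Holt, C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge, 2013.

[BP] R. W. Baddeley, C. E. Praeger, On classifying all full factorisations and multiple-factorisations of the finite almost simple groups, *J. Algebra* 204 (1998).

[C+] J. Chen, L. Chen, M. Giudici, J. J. Li, C. E. Praeger, B. Xia, Bounding $s$ for vertex-primitive $s$-arc-transitive digraphs of alternating and symmetric groups, arXiv:2111.06579.

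[Ca] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.

[CGP1] L. Chen, M. Giudici, C. E. Praeger, Vertex-primitive $s$-arc-transitive digraphs admitting a Suzuki or Ree group, arXiv:2109.10508.

[CGP2] L. Chen, M. Giudici, C. E. Praeger, Vertex-primitive $s$-arc-transitive digraphs of symplectic groups, arXiv:2408.12074.

[CY] L. Chen, F.-G. Yin, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, II, arXiv:2607.14603.

[F+] J. B. Fawcett, M. Giudici, C. H. Li, C. E. Praeger, G. Royle, G. Verret, Primitive permutation groups with a suborbit of length 5 and vertex-primitive graphs of valency 5, arXiv, June 2016.

[GLX1] M. Giudici, C. H. Li, B. Xia, An infinite family of vertex-primitive 2-arc-transitive digraphs, *J. Combin. Theory Ser. B* 127 (2017).

[GLX2] M. Giudici, C. H. Li, B. Xia, Vertex-primitive $s$-arc-transitive digraphs of linear groups, arXiv:1710.09518.

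[Gu] R. M. Guralnick, Subgroups of prime power index in a simple group, *J. Algebra* 81 (1983).

[GX] M. Giudici, B. Xia, Vertex-quasiprimitive 2-arc-transitive digraphs, *Ars Math. Contemp.* 14 (2018).

[K] P. B. Kleidman, The maximal subgroups of the finite 8-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, *J. Algebra* 110 (1987).

[KL] P. B. Kleidman, M. W. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge, 1990.

[LPS] M. W. Liebeck, C. E. Praeger, J. Saxl, Transitive subgroups of primitive permutation groups, *J. Algebra* 234 (2000).

[P] C. E. Praeger, Highly arc transitive digraphs, *European J. Combin.* 10 (1989).

[PWY] J. Pan, C. Wu, F. Yin, Vertex-primitive $s$-arc-transitive digraphs of alternating and symmetric groups, arXiv:1810.08909.

[W] J. Wang, The primitive permutation groups with an orbital of length 4, *Comm. Algebra* 20 (1992).

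[YC] F.-G. Yin, L. Chen, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, I, arXiv:2502.11670.

[YFX] F.-G. Yin, Y.-Q. Feng, B. Xia, The smallest vertex-primitive 2-arc-transitive digraph, arXiv:2206.05908.
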